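\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\no}[1]{\|#1\|}

\title[A Dirac field and a point nucleus]{Global well posedness and scattering for a massless Dirac field and a point nucleus with retarded interaction}
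\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global well posedness and scattering for a relativistic two-body system: a massless Dirac field moves in the Li\'enard--Wiechert potential of a heavy point nucleus, and the nucleus recoils in the Maxwell field generated by the Dirac current. The proof rests on a monotonicity formula on the forward light cones of the nucleus, in which its acceleration does not appear. For the linear equation, this formula gives global in time local smoothing and modified scattering along every uniformly subluminal trajectory, in the whole subcritical range of charges $|Z|<1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global dynamics, for $t\ge0$, of the system
\begin{equation}\label{system}
\left\{\begin{aligned}
&i\partial_tu=\D u+V_qu,\qquad u(t,x)\in\C^4,\quad x\in\R^3,\\
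&\partial_tE-\nabla\times B=-\an{\alpha u,u},\qquad \partial_tB+\nabla\times E=0,\\
&M\frac{\mathrm d}{\mathrm dt}\frac{\dot q}{\sqrt{1-|\dot q|^2}}=4\pi Z\,(E+\dot q\times B)(t,q(t)),\\
&(u,E,B)(0)=(u_0,E_0,B_0),\qquad q(t)=\dot q(t)=0\ \text{ for }t\le0,
\end{aligned}\right.
\end{equation}
with $\nabla\cdot E_0=|u_0|^2$ and $\nabla\cdot B_0=0$. Here $\D=-i\alpha\cdot\nabla$ is the massless Dirac operator, and $\alpha_1,\alpha_2,\alpha_3,\beta$ are the usual anticommuting Hermitian Dirac matrices. The potential $V_q$ is the retarded solution of the wave equation with a point source at $q(t)$. To write it down, let $q$ be Lipschitz with
\begin{equation}\label{ass-q}
q(0)=0,\qquad v:=\dot q,\qquad \no v_{L^\infty(\R)}\le v_*<1 .
\end{equation}
Every point off the world line $\mathcal L=\{(t,q(t))\}$ can be written in exactly one way as
\begin{equation}\label{coord}
(t,x)=(s+\rho,\ q(s)+\rho n),\qquad s\in\R,\quad\rho>0,\quad n\in\Sp .
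\end{equation}
With $v=v(s)$, the Li\'enard--Wiechert potential is
\begin{equation}\label{LW}
V_q=\frac{Z(1-\alpha\cdot v)+S\sqrt{1-|v|^2}\,\beta}{\rho\,(1-v\cdot n)} .
\end{equation}
The real numbers $Z$ and $S$ are an electric and a scalar charge. In \eqref{system} we take $S=0$, while the linear results allow any $S$.

The equations in \eqref{system} are Poincar\'e invariant. Each particle feels the field of the other and not its own, so this is Synge's two-body problem \cite{synge} with one particle replaced by a Dirac field. We refer to \cite{bdd} for the corresponding problem with extended classical charges.

The nonrelativistic coupling of electrons with classical nuclei is globally well posed, by a theorem of Canc\`es and Le Bris \cite{canleb}. For the Dirac equation the energy has no sign and the Coulomb potential is scaling critical, and much less is known. Kato and Yajima \cite{katyaj} constructed the propagator for Li\'enard--Wiechert potentials along prescribed smooth trajectories. Cacciafesta, de Suzzoni and Noja \cite{cdn} obtained local existence, without uniqueness, for point nuclei with instantaneous interaction. They noted that a fully relativistic model should include retardation and magnetic effects.

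Cacciafesta, de Suzzoni, Meng and Sok \cite{cdms} then brought dispersion into the problem. To do so they replaced the point nucleus by a small regular density and the wave equation by the Klein--Gordon equation. Their estimates require $q$ to be bounded and $\no{\ddot q}_{L^1}\le\frac12$, and they solve the coupled problem up to times of order $\sqrt M$. They single out the bound $u/|x|\in L^2_{t,x}$ as the estimate that should control the acceleration for all times.

We keep both the point nucleus and the wave equation, and prove that bound in the massless case. Let $\T_R=\{(t,x):|x-q(t)|<R\}$.

\begin{definition}\label{defsol}
A \emph{solution} of $i\partial_tu=\D u+V_qu$ is a function $u\in C([0,\infty);L^2)$ which satisfies the equation in distributions off $\mathcal L$ and such that, for every $T<\infty$,
\begin{equation}\label{noflux}
\lim_{R\to0}\frac1R\int_{\T_R\cap\{0<t<T\}}|u|^2\dd x\dd t=0 .
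\end{equation}
\end{definition}

Condition \eqref{noflux} prevents charge from flowing into or out of the nucleus. The value of $(E,B)$ at the nucleus is defined by removing the current from a small neighbourhood of $\mathcal L$ and letting the neighbourhood shrink. We show in Proposition \ref{force} that the limit exists. We measure the data by
\[
\NN_k=\sum_{j\le k}\no{|x|^{j-\frac12}\nabla^ju_0}_{L^2},\qquad
\E=\NN_2^2+\sum_{j\le2}\no{|x|^{j-2}\nabla^j(E_0,B_0)}_{L^1}.
\]
The quantity $\E$ has the dimension of a mass. Our result on the coupled system reads as follows.

\begin{theorem}\label{teo1}
Let $|Z|<\sqrt3/2$. There exists $c=c(Z)>0$ such that, for all smooth data with $u_0\in L^2$ and $\E\le cM$, system \eqref{system} has a unique global solution with $q\in W^{2,1}_{\rm loc}$. It satisfies
\[
M\no{\ddot q}_{L^1(0,\infty)}+\Big\|\frac u{|x-q(t)|}\Big\|^2_{L^2_{t,x}}+\no u^2_{L^4_{t,x}}\lesssim\E ,
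\]
and $\dot q\in L^\infty$ is a Lipschitz function of the data for the norms appearing in $\E$. As $t\to\infty$, the velocity $\dot q(t)$ converges, and for some $u_+\in L^2$
\begin{equation}\label{scat}
\no{u(t)-t^{-iZ}e^{-it\D}u_+}_{L^2}\longrightarrow0 .
\end{equation}
\end{theorem}

Thus any given data with finite norms produce a global solution once the nucleus is heavy enough. The theorem also holds with the instantaneous Hellmann--Feynman force of \cite{cdn,cdms}, see Remark \ref{HF}.

Behind Theorem \ref{teo1} is a linear result which is not perturbative, either in the charge or in the motion. We set $\gamma=\sqrt{1+S^2-Z^2}$.

\begin{theorem}[Local smoothing and scattering]\label{teo2}
Let $Z^2<1+S^2$, and let $q$ be any Lipschitz trajectory satisfying \eqref{ass-q}. For every $u_0\in L^2$ the equation $i\partial_tu=\D u+V_qu$ has a unique solution with $u(0)=u_0$. Its $L^2$ norm is constant, and
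\begin{equation}\label{ls}
\sup_{R>0}\frac1R\int_0^\infty\!\!\int_{|x-q(t)|<R}|u|^2\dd x\dd t\le C(Z,S,v_*)\no{u_0}^2_{L^2}.
\end{equation}
Moreover, \eqref{scat} holds for some $u_+\in L^2$.
\end{theorem}

\begin{remark}
The velocity is only measurable and need not converge at infinity. The nucleus may oscillate forever, in which case its field strength decays only like $1/|x|$, and it still cannot trap any part of the wave. To our knowledge, global estimates with a Coulomb singularity were available for the Dirac equation only when the nucleus does not accelerate. For a nucleus at rest, see \cite{cacser} for local smoothing and \cite{cdxz} for Strichartz estimates. The results of \cite{chen,chenjen} on wave and Klein--Gordon equations with moving potentials concern bounded, short range potentials.
\end{remark}

\begin{theorem}[Strichartz estimate]\label{teo3}
Let $Z^2<\frac34+S^2$. There exists $\varepsilon_0=\varepsilon_0(Z,S)>0$ such that, if $q(t)=0$ for $t\le0$ and $\no{\dot q}_{L^\infty}\le\varepsilon_0$, the solution of Theorem \ref{teo2} satisfies
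\begin{equation}\label{strich}
\no u_{L^4((0,\infty)\times\R^3)}+\Big\|\frac u{|x-q(t)|}\Big\|_{L^2((0,\infty)\times\R^3)}\lesssim\NN_1 .
\end{equation}
\end{theorem}

\begin{remark}
The conditions $\gamma>0$ and $\gamma>\frac12$ are already imposed by a nucleus at rest. Its lowest partial waves behave like $|x|^{\gamma-1}$ at the origin, see \cite{thaller,cdxz}. Hence \eqref{noflux} requires $\gamma>0$, and $u/|x|\in L^2_{\rm loc}$ requires $\gamma>\frac12$.
\end{remark}

\begin{remark}
Unlike \cite{cdn,cdms}, we include neither a mass nor a self-interaction of the Dirac field. With a mass, \eqref{ls} is false even for $Z=S=0$, because wave packets can be arbitrarily slow. The global problem for a massive field is not settled here.
\end{remark}

We now describe the proof and the plan of the paper. In the coordinates \eqref{coord}, which go back to Newman and Unti \cite{nu}, the Dirac equation becomes an evolution equation on a fixed light cone. Whatever the velocity, its generator is homogeneous under the dilations of the cone. Apart from a factor that does not depend on $v$, it is given by a quadratic polynomial $Q_v$ in the generator of dilations. We factor this polynomial and find that it is positive for every $|v|<1$ when $Z^2<1+S^2$. Suitable functions of the dilation generator are then monotone along the flow.

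The use of a bounded operator with positive commutator is the idea of Putnam and Kato \cite{kato}, and the field $\rho\partial_\rho$ is the case $p=1$ of the multipliers of Dafermos and Rodnianski \cite{dafrod}. Section \ref{seclin} carries out this argument and proves Theorem \ref{teo2}. In Section \ref{secmain} we prove weighted estimates, including Lipschitz dependence on $\dot q\in L^\infty$. We deduce Theorem \ref{teo3} by the method of \cite{rodsch,bpst}, and Theorem \ref{teo1} by a contraction. Appendix \ref{app} contains the inequalities for free operators that we need.

\medskip
{\bf Notation.} In the coordinates \eqref{coord} we put
\[
y=\log\rho,\quad N=i\partial_y,\quad\kappa=1-v\cdot n,\quad v_\perp=v-(v\cdot n)n,\quad P_\pm=\tfrac12(1\pm\alpha\cdot n),
\]
and we write $\nabla_n$ for the gradient on $\Sp$. To a spinor $u$ we associate
\[
\Psi=\rho u,\qquad a=P_+\Psi,\qquad b=P_-\Psi .
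\]
The product of $\C^4$ is $\an{\cdot,\cdot}$, and that of $L^2(\R_y\times\Sp)$ is $(\cdot,\cdot)$. Both are linear in the first argument. We set $L^2_\sigma=e^{\sigma y}L^2(\R\times\Sp)$, with norm $\no\cdot_\sigma$, and $H^{\pm1}_\sigma=e^{\sigma y}H^{\pm1}(\R\times\Sp)$. We drop the index of these spaces when $\sigma=0$.

On $L^2_\sigma$, the Fourier transform turns $\partial_y$ into $\sigma-i\nu$ and $N$ into $\nu+i\sigma$. If $m$ is bounded and holomorphic on a vertical strip, then $m(\partial_y)$ is bounded on the above spaces for $\sigma$ in the strip. Its definitions agree on intersections, and $e^ym(\partial_y)=m(\partial_y-1)e^y$. Implicit constants depend only on $Z$, $S$ and $v_*$.

\section{Linear estimates along an arbitrary trajectory: proof of Theorem \ref{teo2}}\label{seclin}

Throughout this section we assume \eqref{ass-q} and $Z^2<1+S^2$, and we study
\begin{equation}\label{inhom}
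(i\partial_t-\D-V_q)u=F .
\end{equation}

\subsection{Preliminaries}
The map $(s,\rho n)\mapsto(t,x)$ is bi-Lipschitz on $\R^4$, and
\[
\mathrm dt\dd x=\kappa\rho^3\dd s\dd y\dd n,\qquad(1-v_*)\rho\le|x-q(t)|\le2\rho .
\]
If $\nabla'$ denotes the gradient in $\rho n\in\R^3$ at fixed $s$, then
\begin{equation}\label{chain}
\partial_t\pm\alpha\cdot\nabla_x=\frac{2P_\mp}\kappa(\partial_s-v\cdot\nabla')\pm\alpha\cdot\nabla' .
\end{equation}

Off $\mathcal L$ the potential is Hermitian and locally bounded. By mollification, any $u,F\in L^2_{\rm loc}$ satisfying \eqref{inhom} there also satisfy
\begin{equation}\label{cons}
\partial_t|u|^2+\nabla\cdot\an{\alpha u,u}=2\Im\an{F,u}.
\end{equation}
Under \eqref{noflux}, a cutoff at distance $R\to0$ shows that \eqref{cons} holds across $\mathcal L$. This gives conservation of charge, uniqueness and finite speed of propagation for solutions.

We may test \eqref{cons} against Lipschitz functions $\theta(s,\rho)$. For these, \eqref{chain} gives
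\begin{equation}\label{test}
\an{(\partial_t\theta+\alpha\cdot\nabla_x\theta)u,u}\dd t\dd x=\big[2|b|^2\partial_s\theta+(\kappa|\Psi|^2-2|b|^2)\partial_\rho\theta\big]\dd s\dd\rho\dd n .
\end{equation}
Taking $\theta=\theta(s)$, we find that a solution obeys the flux bound
\begin{equation}\label{flux}
2\int_{\rho>\max(0,-s)}|b(s)|^2\dd\rho\dd n\le\no{u_0}_{L^2}^2\qquad\text{for a.e. }s .
\end{equation}
For $s>0$ the left hand side is $2\no{b(s)}^2_{-1/2}$.

Let $\Lambda=-i(\alpha\cdot\nabla_n-\alpha\cdot n)$ be the angular part of $\D$. It is self-adjoint and elliptic on $\Sp$, it anticommutes with $\alpha\cdot n$ and with $\beta$, and $\Lambda^2\ge1$; see \cite[Section 4.6]{thaller}. Define
\[
\mu_v=S\sqrt{1-|v|^2}\,\beta-Z\alpha\cdot v_\perp,\qquad\Lambda_v=\Lambda+\kappa^{-1}\mu_v,\qquad T_v=2i(P_-\,v\cdot\nabla_n-v\cdot n).
\]

\begin{lemma}
Off $\mathcal L$, for $u,F\in L^2_{\rm loc}$, equation \eqref{inhom} is equivalent to
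\begin{align}
(N-Z)a&=\Lambda_vb+\rho^2P_+F,\label{eqa}\\
2ie^y\partial_sb&=(1+v\cdot n)(N+Z)b+T_vb+\Lambda_v(\kappa a)+\kappa\rho^2P_-F.\label{eqb}
\end{align}
\end{lemma}

\begin{proof}
Let first $u$ be Lipschitz. Multiplying \eqref{inhom} by $\kappa\rho^2$ and using \eqref{chain}, we get
\begin{multline*}
2iP_-\big(e^y\partial_s-(v\cdot n)(\partial_y-1)-v\cdot\nabla_n\big)\Psi+\kappa\big((\alpha\cdot n)N-\Lambda\big)\Psi\\
=Z\big(1-(v\cdot n)\,\alpha\cdot n\big)\Psi+\mu_v\Psi+\kappa\rho^2F .
\end{multline*}
The operators $\Lambda$ and $\mu_v$ exchange the ranges of $P_\pm$. Applying $P_+$ gives \eqref{eqa}. Applying $P_-$ gives \eqref{eqb}, because $2P_-\,v\cdot\nabla_na=\alpha\cdot v_\perp a$ and $\Lambda\kappa=\kappa\Lambda+i\alpha\cdot v_\perp$.

After \eqref{eqa} is multiplied by $\kappa$, the system is formally symmetric for $\mathrm ds\dd y\dd n$, and the coefficient of $\partial_s$ does not depend on $s$. The statement for $u\in L^2_{\rm loc}$ follows by applying the computation to Lipschitz test functions.
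\end{proof}

We eliminate $a$ by applying $N-Z$ to \eqref{eqb}. This gives
\begin{equation}\label{second}
2(\partial_y+iZ)(e^y\partial_sb)+Q_v(N)b=-g_F,
\end{equation}
where $g_F=\Lambda_v(\kappa\rho^2P_+F)+(N-Z)(\kappa\rho^2P_-F)$ and
\[
Q_v(\nu)=(1+v\cdot n)(\nu^2-Z^2)+(\nu-Z)T_v+\Lambda_v\kappa\Lambda_v .
\]
These operators act on functions with values in the range of $P_-$. We abbreviate $Q_v=Q_v(N)$, and we write $Q^0_v$ for this operator when $Z=S=0$. The next lemma is the main algebraic fact of the paper.

\begin{lemma}\label{pencil}
For $\nu\in\R$ let $L=\kappa^{-i\nu}\Lambda\kappa^{i\nu}$. Then
\begin{equation}\label{factor}
Q_v(\nu)=L\kappa L+(\nu^2+S^2-Z^2)\frac{1-|v|^2}\kappa .
\end{equation}
Consequently $Q_v(\nu)\approx\nu^2+\Lambda^2$ as quadratic forms, uniformly in $\nu\in\R$ and $|v|\le v_*$, and
\begin{equation}\label{QQ0}
Q_v-Q_v^0=(S^2-Z^2)(1-|v|^2)/\kappa .
\end{equation}
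\end{lemma}

\begin{proof}
The derivative of $v_\perp$ in a tangent direction $e$ is $-(v\cdot e)n-(v\cdot n)e$. Hence the anticommutator of $\alpha\cdot\nabla_n$ and $\alpha\cdot v_\perp$ is
\[
\{\alpha\cdot\nabla_n,\alpha\cdot v_\perp\}=2v\cdot\nabla_n-(\alpha\cdot v_\perp)(\alpha\cdot n)-2v\cdot n .
\]
If $\varphi=P_-\varphi$, then $(\alpha\cdot n)\varphi=-\varphi$ and $2P_+\,v\cdot\nabla_n\varphi=-\alpha\cdot v_\perp\varphi$. Therefore $\{\Lambda,\alpha\cdot v_\perp\}\varphi=-T_v\varphi$. Since $L=\Lambda-\nu\kappa^{-1}\alpha\cdot v_\perp$, we obtain
\begin{align*}
\Lambda_v\kappa\Lambda_v&=\Lambda\kappa\Lambda+ZT_v+\kappa^{-1}\big(S^2(1-|v|^2)+Z^2|v_\perp|^2\big),\\
L\kappa L&=\Lambda\kappa\Lambda+\nu T_v+\kappa^{-1}\nu^2|v_\perp|^2 .
\end{align*}
Together with $1+v\cdot n-|v_\perp|^2/\kappa=(1-|v|^2)/\kappa$, this proves \eqref{factor}, and hence \eqref{QQ0}.

Lemma \ref{sphere}, applied to $\kappa^{i\nu}\varphi$, gives $L\kappa L\ge(1-|v|^2)/\kappa$. So for $\delta=\frac12\min(1,\gamma^2)$,
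\[
Q_v(\nu)\ge\delta L\kappa L+(\nu^2+\gamma^2-\delta)(1-|v|^2)/\kappa .
\]
As $L-\Lambda=O(|\nu|)$, the lower bound follows. The upper bound is clear from \eqref{factor}.
\end{proof}

The term $iZ$ in \eqref{second} is the long range effect of the potential. It is removed by
\[
W=\frac{\Gamma(1+iZ+\partial_y)}{\Gamma(1+\partial_y)} .
\]
By Stirling's formula, the symbols of $W^{\pm1}$ are bounded and holomorphic on $|\Re\zeta|\le\frac34$, with derivative $O(\an\zeta^{-1})$. The functional equation of $\Gamma$ gives $(\partial_y+iZ)e^yW=W\partial_ye^y$, and $W$ commutes with $Q_v$. Setting $b=Ww$, we arrive at
\begin{equation}\label{model}
2\partial_y(e^y\partial_sw)+Q_{v(s)}w=g,
\end{equation}
with $g=-W^{-1}g_F$.

\subsection{The monotonicity formula}
For an interval $I$, let $\mathcal W(I)$ be the space of $w=P_-w$ in $L^2(I;H^1)\cap L^\infty(I;L^2_{-1/2})$ such that $Gw:=2\partial_y(e^y\partial_sw)$ belongs to $L^2(I;H^{-1})$. For $\lambda\ge2$ put
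\[
f_\lambda(\zeta)=\frac{\zeta(\zeta+1)}{\zeta(\zeta+1)-\lambda^2},\qquad k_\lambda(\zeta)=\frac{f_\lambda(\zeta-1)}\zeta=\frac{\zeta-1}{\zeta(\zeta-1)-\lambda^2}.
\]
The functions $f_\lambda(\zeta)$, $f_\lambda(\zeta-1)$ and $k_\lambda(\zeta)$ are holomorphic and bounded on $|\Re\zeta|\le\frac12$, uniformly in $\lambda$. Moreover
\begin{equation}\label{symbols}
f_\lambda(-\tfrac12-i\nu)=\frac{\nu^2+\frac14}{\nu^2+\frac14+\lambda^2},\qquad\omega_\lambda(\nu):=\Re k_\lambda(-i\nu)=\frac{\lambda^2}{(\lambda^2+\nu^2)^2+\nu^2}>0 .
\end{equation}
We write $f_\lambda$ and $k_\lambda$ for $f_\lambda(\partial_y)$ and $k_\lambda(\partial_y)$. By \eqref{symbols}, the form $(e^yf_\lambda w,w')$ is Hermitian, and
\[
(1+4\lambda^2)^{-1}\no w^2_{-1/2}\le(e^yf_\lambda w,w)\le\no w^2_{-1/2}.
\]

\begin{lemma}\label{monolem}
Elements of $\mathcal W(I)$ are continuous on $\bar I$ with values in $L^2_{-1/2}$. For $w,w'\in\mathcal W(I)$,
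\begin{equation}\label{polar}
2\frac{\mathrm d}{\mathrm ds}(e^yf_\lambda w,w')=(k_\lambda Gw,w')+(w,k_\lambda Gw').
\end{equation}
In particular, if $w\in\mathcal W(I)$ solves \eqref{model}, then
\begin{equation}\label{mono}
\frac{\mathrm d}{\mathrm ds}(e^yf_\lambda w,w)+(\omega_\lambda(N)Q_vw,w)=\Re(k_\lambda g,w).
\end{equation}
\end{lemma}

\begin{proof}
We have $e^yf_\lambda=k_\lambda\partial_ye^y$. This gives \eqref{polar} for functions that are smooth in $s$. In general, reflect at the endpoints of $I$ and mollify in $s$. The identity for the difference of two mollifications shows that they converge locally uniformly in $L^2_{-1/2}$, so \eqref{polar} passes to the limit. Finally, $k_\lambda$ commutes with the symmetric operator $Q_v$, and \eqref{mono} follows from \eqref{symbols}.
\end{proof}

By Lemma \ref{pencil}, the quantity $(e^yf_\lambda w,w)$ decreases when $g=0$. Hence solutions of \eqref{model} in $\mathcal W$ are unique forward in $s$, and they depend continuously on their data in $L^2_{-1/2}$.

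To construct solutions we use weighted estimates. We call $\sigma\in[-\frac14,\frac12]$ \emph{admissible} if, for $\ell=1,2$, all $|v|\le v_*$ and all $\varphi=P_-\varphi\in C_c^\infty(\R\times\Sp)$,
\begin{equation}\label{adm}
\Re\big(Q_v\varphi,e^{-2\sigma y}(\partial_y+\ell)\varphi\big)\gtrsim\no\varphi^2_{H^1_\sigma}.
\end{equation}

\begin{lemma}\label{admlem}
There is $\sigma_0\in(0,\frac14]$ such that every $|\sigma|\le\sigma_0$ is admissible. If $\gamma>\frac12$ and $v_*$ is small enough, depending on $Z$ and $S$, then $\sigma=\frac12$ is admissible.
\end{lemma}

\begin{proof}
By Plancherel's theorem, the form in \eqref{adm} has the symbol
\[
\Re\big[(\ell+\sigma+i\nu)Q_v(\nu+i\sigma)\big]=(\ell+\sigma)\big(Q_v(\nu)-\sigma^2(1+v\cdot n)\big)-\sigma\nu\,\partial_\nu Q_v(\nu).
\]
As a form relative to $\nu^2+\Lambda^2$, this is a Lipschitz function of $(\sigma,v)$, uniformly in $\nu$. At $\sigma=0$ it is coercive by Lemma \ref{pencil}. At $\sigma=\frac12$ and $v=0$ it equals
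\[
(\ell-\tfrac12)\nu^2+(\ell+\tfrac12)(\Lambda^2+S^2-Z^2-\tfrac14),
\]
which is coercive when $\gamma>\frac12$.
\end{proof}

\begin{proposition}\label{galerkin}
Let $\Sigma$ be a finite set of admissible exponents containing $0$, and let $I=[s_0,\infty)$. Let $w_0=P_-w_0$ and $g=P_-g$ satisfy, for all $\sigma\in\Sigma$,
\[
K_\sigma:=\sum_{j\le1}\Big(\no{\partial_y^jw_0}_{\sigma-1/2}+\no{\partial_y^jg}_{L^2(I;H^{-1}_\sigma)}\Big)<\infty .
\]
Then \eqref{model} has a unique solution $w\in\mathcal W(I)$ with $w(s_0)=w_0$, and
\begin{equation}\label{gal1}
\no w_{L^\infty(I;L^2_{\sigma-1/2})}+\no w_{L^2(I;H^1_\sigma)}\lesssim K_\sigma,\qquad\sigma\in\Sigma .
\end{equation}
If $g=0$ and $\partial_y^2w_0\in L^2_{\sigma-1/2}$ for all $\sigma\in\Sigma$, then also
\begin{equation}\label{gal2}
\no{\partial_yw}_{L^2(I;H^1_\sigma)}\lesssim\sum_{j\le2}\no{\partial_y^jw_0}_{\sigma-1/2},\qquad\sigma\in\Sigma .
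\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal B=\partial_y+\ell$ and consider
\begin{equation}\label{modell}
2e^y\mathcal B\partial_sw+Q_vw=g,
\end{equation}
which is \eqref{model} for $\ell=1$. Since $\ell+\sigma-\frac12\ge\frac14$, we have $\no{\mathcal Bw}_{\sigma-1/2}\approx\sum_{j\le1}\no{\partial_y^jw}_{\sigma-1/2}$.

Fix numbers $c_\sigma>0$ and put $\varpi=\sum_{\Sigma}c_\sigma e^{-2\sigma y}$. Take increasing finite dimensional spaces of test functions $\varphi=P_-\varphi$ with dense union. In each of them solve the linear ordinary differential system
\[
(2e^y\mathcal B\partial_sw+Q_vw-g,\ \varpi\mathcal B\varphi)=0\quad\text{for all }\varphi\text{ in that space}.
\]
As initial value take the projection of $w_0$ for the product $(e^y\mathcal B\,\cdot,\varpi\mathcal B\,\cdot)$. Choose $\varphi=w$, use \eqref{adm}, and move $\mathcal B$ onto $g$ by parts. This gives
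\[
\sum_\Sigma c_\sigma\Big(\no{\mathcal Bw(s)}^2_{\sigma-1/2}+\int_{s_0}^s\no w^2_{H^1_\sigma}\Big)\lesssim\sum_\Sigma c_\sigma K_\sigma^2 .
\]

Let $w$ be a weak limit of these approximations, and set
\[
\mathcal R(s)=2e^y\mathcal B(w(s)-w_0)+\int_{s_0}^s(Q_vw-g).
\]
Then $(\partial_y-\ell)(\varpi\mathcal R)=0$, so $\mathcal R=e^{\ell y}\varpi^{-1}r(s,n)$ for some distribution $r$. For $\sigma=\min\Sigma$, the factor $e^{\ell y}\varpi^{-1}$ grows like $e^{(\ell+2\sigma)y}$ as $y\to+\infty$. On the other hand $\mathcal R\in L^2_{\sigma+1/2}+H^{-1}_\sigma$, and $\ell+2\sigma>\sigma+\frac12$. Hence $r=0$, and $w$ solves \eqref{modell}.

For $\ell=1$ we have $w\in\mathcal W(I)$. By uniqueness, $w$ does not depend on the $c_\sigma$, and letting all but one of them tend to zero gives \eqref{gal1}.

For \eqref{gal2}, let $w_1$ be the solution just constructed with $\ell=2$, $g=0$ and datum $(\partial_y+1)w_0$. We have $(\partial_y+1)e^y=e^y(\partial_y+2)$, and $\partial_y+1$ is invertible on all the spaces involved. So $(\partial_y+1)^{-1}w_1$ solves \eqref{model}, and it equals $w$ by uniqueness. The estimate for $w_1$ then gives \eqref{gal2}.
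\end{proof}

\subsection{A dense set of solutions}
Let $F$ be a smooth function of $(s,y,n)$, compactly supported in $\{t<0\}=\{s+e^y<0\}$. Apply Proposition \ref{galerkin} with $\Sigma=\{0,\pm\sigma_0\}$, $g=-W^{-1}g_F$ and $w_0=0$, where $s_0$ lies below the support of $F$. Put
\begin{equation}\label{regular}
b=Ww,\qquad a(y)=-i\int_{-\infty}^ye^{-iZ(y-y')}(\Lambda_vb+\rho^2P_+F)(y')\dd y' ,
\end{equation}
and extend both by zero for $s<s_0$. Then \eqref{eqa} and \eqref{second} hold, and $\Psi=a+b\in L^2_sL^2_{\sigma_0}$.

The difference of the two sides of \eqref{eqb} is annihilated by $N-Z$, so it has the form $e^{-iZy}r(s,n)$. After smoothing in $s$ it belongs to $L^2_{1/2}+H^{-1}_{\sigma_0}$, whose elements decay as $y\to-\infty$. Hence $r=0$. Thus $u=\Psi/\rho$ solves \eqref{inhom} off $\mathcal L$. It is supported in a forward light cone, and
\[
R^{-1}\no u^2_{L^2(\T_R)}=O(R^{2\sigma_0})\qquad(R\to0).
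\]

Let $\zeta_R$ be a cutoff vanishing on $\T_R$ and equal to $1$ outside $\T_{2R}$. Then $\zeta_Ru$ solves the free equation with a source in $L^1_{\rm loc}L^2$, so it is continuous in $L^2$. Testing \eqref{cons} against $(\zeta_R-\zeta_{R'})^2$ shows that $\zeta_Ru$ converges in $C_tL^2$ as $R\to0$. So for $t\ge0$ the function $u$ is a solution in the sense of Definition \ref{defsol}. We call such solutions \emph{regular}.

\begin{lemma}\label{dense}
The initial values of regular solutions are dense in $L^2$. Consequently every $u_0\in L^2$ is the limit of the data of a sequence of regular solutions which converges in $L^\infty_tL^2$.
\end{lemma}

\begin{proof}
Let $u_0\in L^2$ have compact support in $\R^3\setminus\{0\}$. For a short negative time the equation has a solution with this datum which stays away from $\mathcal L$, since there it only meets a bounded potential. Multiply it by a function of $t$ which is $1$ near $t=0$ and vanishes at the other end of the time interval. We obtain a solution of \eqref{inhom} with a source $F\in L^2$ compactly supported in $\{t<0\}\setminus\mathcal L$.

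Approximate $F$ in $L^2$ by sources $F_k$ as above, supported in a fixed compact set. By \eqref{cons}, the corresponding regular solutions satisfy $\no{u_k(0)-u_0}_{L^2}\le\no{F_k-F}_{L^1L^2}\to0$. The last statement follows from conservation of charge.
\end{proof}

\subsection{Weak dispersive estimates}
We now prove \eqref{ls} for regular solutions. Then the sequences of Lemma \ref{dense} also converge in the norm defined by \eqref{ls}, so their limits satisfy \eqref{noflux} and \eqref{ls}. This proves all of Theorem \ref{teo2} except \eqref{scat}.

Let $u$ be regular with $\no{u_0}_{L^2}=1$. We work on $s>0$, where $g=0$, with the norms
\[
\no w_X=\sup_{j\in\mathbb Z}\no w_{L^2(s>0,\ j<y<j+1)},\qquad\no w_{Y}=\no{\an N^{-3/2}w}_{L^2((0,\infty);H^1)} .
\]
A multiplier which is bounded and holomorphic on $|\Re\zeta|\le\frac12$ is bounded on $L^2_{\pm1/2}$. Its norm from $L^2(j<y<j+1)$ to $L^2(k<y<k+1)$ is therefore $O(e^{-|j-k|/2})$, and so it is bounded for $\no\cdot_X$. This applies to $W^{\pm1}$, and to $f_\lambda$ uniformly in $\lambda$.

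\begin{lemma}[Bounded dilation frequencies]\label{step1}
We have $\no w_Y\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{flux}, $\no{w(0)}_{-1/2}\lesssim1$. So \eqref{mono} gives $\int_0^\infty(\omega_\lambda(N)Q_vw,w)\dd s\lesssim1$, uniformly in $\lambda\ge2$. Integrate this against $\lambda^{-2}\dd\lambda$. We conclude by Lemma \ref{pencil} and the bound $\int_2^\infty\omega_\lambda(\nu)\lambda^{-2}\dd\lambda\gtrsim\an\nu^{-3}$.
\end{proof}

\begin{lemma}[Incoming component]\label{step2}
We have $\no b_X\lesssim1$.
\end{lemma}

\begin{proof}
The symbol of $1-f_2$ is $O(\an\nu^{-2})$, so $\no{(1-f_2)w}_X\lesssim\no w_Y\lesssim1$. It remains to bound $f_2w$, which we do by duality with a free wave.

Let $h=\kappa h_0$, where $h_0=P_-h_0$ is smooth and compactly supported in $\{s>0,\ j<y<j+1\}$, and assume $\no h_{L^2}=1$. Such functions are dense in the relevant unit sphere. Let $\chi$ solve
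\[
(i\partial_t-\D)\chi=\rho^{-2}h_0,\qquad\chi=0\text{ for large }t ,
\]
and put $b'=\rho P_-\chi$. The source is Lipschitz, so $\chi\in C_tH^1\cap C^1_tL^2$, with compact support in $\{t\ge0\}$. Hence $b'\in\mathcal W([0,\infty))$, and $b'$ vanishes for large $s$. By \eqref{second} with $Z=S=0$,
\[
Gb'+Q^0_vb'=-i\partial_yh .
\]

Lemma \ref{free} gives $\no\chi_{L^\infty L^2}+\no{b'}_X\lesssim1$. Since the source vanishes for $s$ near or below $0$, the proof of \eqref{flux} gives $\no{b'(0)}_{-1/2}\lesssim1$. The adjoint of $k_\lambda\partial_y=f_\lambda(\partial_y-1)$ on $L^2$ is $f_\lambda$. Thus the right hand side of \eqref{mono} for $b'$ has integral at most $\no{f_\lambda b'}_X\lesssim1$. As in Lemma \ref{step1}, we get $\no{b'}_Y\lesssim1$.

Now integrate \eqref{polar} for the pair $w,b'$, with $\lambda=2$. This gives
\[
\Big|\int_0^\infty(f_2w,h)\dd s\Big|\lesssim1+\Big|\int_0^\infty\Big(\big[2\omega_2(N)Q^0_v+k_2(Q_v-Q_v^0)\big]w,\ b'\Big)\dd s\Big| .
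\]
We have $\omega_2=O(\an\nu^{-4})$ and $k_2=O(\an\nu^{-1})$, and $Q_v-Q^0_v$ is a bounded function of $(s,n)$ by \eqref{QQ0}. So the last integral is $O(\no w_Y\no{b'}_Y)=O(1)$. Therefore $\no w_X\lesssim1$, and the same holds for $b=Ww$.
\end{proof}

\begin{proof}[Conclusion of the proof of \eqref{ls}]
Test \eqref{cons} on $t>0$ against $\theta(\rho/R)$. Here $\theta$ increases from $0$ to $1$ on $[\frac12,4]$, and $\theta'\gtrsim1$ on $[1,2]$. By \eqref{test},
\[
\frac1R\int_{t>0,\ R<\rho<2R}|u|^2\dd t\dd x\lesssim1+\int_{t>0,\ R/2<\rho<4R}|b|^2\dd s\dd y\dd n .
\]
The part $s>0$ of the last integral is bounded by Lemma \ref{step2}. In the part $s<0$ we have $t<4R$, so it is bounded by conservation of charge. Summing over the dyadic shells that meet $\T_R$ gives \eqref{ls}.
\end{proof}

\subsection{Scattering}
By conservation of charge and Lemma \ref{dense}, it is enough to prove \eqref{scat} for a regular solution. Since $\Lambda_vb\in L^2_sL^2_{-\sigma_0}$, formula \eqref{regular} shows that there is $a_\infty=P_+a_\infty$ with
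\begin{equation}\label{rad}
\int\sup_{y>y_0}\no{e^{iZy}a(s,y)-a_\infty(s)}^2_{L^2(\Sp)}\dd s\longrightarrow0\qquad(y_0\to\infty).
\end{equation}

We first show that $a_\infty$ carries all the charge. Let $\theta$ decrease from $1$ to $0$ on $[0,1]$. Test \eqref{cons} against $\theta(s-s_1)\theta(\rho/R-1)$ with $s_1>0$, and let $R\to\infty$. By \eqref{test}, \eqref{rad} and $b\in L^2_sL^2$,
\[
\no{u_0}^2_{L^2}=2\Im\int\an{F,u}=\int\theta(s-s_1)\,\kappa|a_\infty|^2\dd s\dd n-2\int\theta'(s-s_1)\no{b(s)}^2_{-1/2}\dd s .
\]
The last term tends to zero as $s_1\to\infty$, by H\"older's inequality between $b\in L^2_sL^2$ and $b\in L^\infty_sL^2_{-1/2-\sigma_0}$. So the norm of $a_\infty$ in $\mathcal H=L^2(\kappa\dd s\dd n)$ is $\no{u_0}_{L^2}$.

Define an isometry $U_t:L^2(\R^3)\to\mathcal H$ by
\[
U_tf(s,n)=\mathbf 1_{s<t}\,(t-s)f\big(q(s)+(t-s)n\big).
\]
By \eqref{rad}, $t^{iZ}P_+U_tu(t)\to a_\infty$ in $L^2$ on bounded intervals of $s$. Since $U_tu(t)$ and $a_\infty$ have the same norm, $t^{iZ}U_tu(t)\to a_\infty$ in $\mathcal H$.

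It remains to find $u_+$ with $U_te^{-it\D}u_+\to a_\infty$. The set of such limits is closed in $\mathcal H$, so it suffices to produce a dense subset of $P_+\mathcal H$. For $\varphi=P_+\varphi\in C^\infty_c(\R_s\times\Sp)$ and $r=|x|$, put
\[
\chi(t,x)=\Big(\frac{\partial_s\varphi}r+\frac{\Lambda\varphi}{2ir^2}\Big)\Big(t-r,\frac xr\Big).
\]
Equations \eqref{eqa} and \eqref{eqb} with $v=Z=S=0$ give $\no{(i\partial_t-\D)\chi(t)}_{L^2}=O(t^{-2})$. So $\chi$ is asymptotic in $L^2$ to a free wave. By dominated convergence, $U_t\chi(t)\to(\partial_s\varphi)(s-q(s)\cdot n,n)$. These limits are dense in $P_+\mathcal H$, because the derivative of $s\mapsto s-q(s)\cdot n$ is $\kappa$. This completes the proof of Theorem \ref{teo2}.\qed

\section{Proof of Theorems \ref{teo1} and \ref{teo3}}\label{secmain}

From now on $\gamma>\frac12$. We fix a small $\varepsilon_0$ such that $\sigma=\frac12$ is admissible for $v_*=\varepsilon_0$. All trajectories vanish for $t\le0$ and satisfy $|v|\le\varepsilon_0$. We write $r=|x|$ and
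\[
\no\Psi_*^2=\int_{s+e^y>0}e^{-y}|\Psi|^2\dd s\dd y\dd n\approx\Big\|\frac u{|x-q(t)|}\Big\|^2_{L^2(t>0)} .
\]

\subsection{Weighted estimates and dependence on the trajectory}
In the region $\{s<0\}=\{t<r\}$ the potential is static. There the solution does not depend on the motion of the nucleus.

\begin{lemma}\label{ext}
Let $u_0\in C_c^\infty(\R^3\setminus\{0\})$. Then $u$ is smooth on $\{0\le t\le r\}$, and for $j\le k$, $k=1,2$,
\[
\no{\mathbf 1_{s<0}\partial_y^j\Psi}_*+\no{\mathbf 1_{s<0}\nabla_n^j\Psi}_*+\no{\partial_y^jb|_{s=0}}_0+\no{r^{j-1}\partial_{t,x}^ju}_{L^2(0<t<r/2)}\lesssim\NN_k .
\]
Moreover $\partial_y^jb|_{s=0}\in L^2_{-1/2}$.
\end{lemma}

\begin{proof}
Smoothness follows from finite speed of propagation, since $u$ vanishes near $(t,x)=(0,0)$. Test \eqref{cons} on $\{0<t<r\}$ against $(t+r)^{-1}$. The volume term is $-2|P_+u|^2/(t+r)^2\le0$, so $\no{b|_{s=0}}_0\lesssim\NN_0$. Finite speed of propagation also gives, with $R$ dyadic,
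\[
\int_{0<t<r}\frac{|u|^2}{r^2}\lesssim\sum_R\frac1R\int_{r<4R}|u_0|^2\lesssim\NN_0^2 .
\]

Let $\Omega$ denote $t\partial_t+r\partial_r$ or a component of the total angular momentum. These operators map solutions of the static equation to solutions. So the two bounds above hold for $\Omega^ju$, with $\NN_j$ on the right, and \eqref{flux} applies to $\Omega^ju$ for $s\le0$.

It remains to express the derivatives in the statement through $\Omega$. On $s=0$ we have $\partial_y=t\partial_t+r\partial_r$. In the region we have $\partial_y=r(\partial_t+\partial_r)$, and the equation reads
\[
ir(\partial_t+\partial_r)a=Za+(\Lambda+S\beta)b,\qquad ir(\partial_t-\partial_r)b=Zb+(\Lambda+S\beta)a .
\]
Also $2(t\partial_t+r\partial_r)=(t+r)(\partial_t+\partial_r)+(t-r)(\partial_t-\partial_r)$. Hence $\partial_y\Psi$ and $\nabla_n\Psi$ are combinations of $\Psi$ and $\Omega\Psi$, with coefficients smooth in $(t/r,n)\in[0,1]\times\Sp$. For $t\le r/2$ the same is true of $r\partial_{t,x}\Psi$. Applying this to $\Omega\Psi$ as well gives the second derivatives.
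\end{proof}

\begin{proposition}\label{weighted}
Let $u_0\in L^2$. Let $\Psi$ and $\Psi'$ correspond to the solutions with this datum along two trajectories with velocities $v$ and $v'$, each written in its own coordinates $(s,y,n)$. Then for $k=1,2$
\begin{align}
\sum_{j\le k}\no{\partial_y^j\Psi}_*+\no{\nabla_nb}_*&\lesssim\NN_k,\label{w1}\\
\sum_{j\le1}\no{\partial_y^j(\Psi-\Psi')}_*&\lesssim\no{v-v'}_{L^\infty}\NN_2.\label{w2}
\end{align}
\end{proposition}

\begin{proof}
By density we may assume $u_0\in C_c^\infty(\R^3\setminus\{0\})$. By Lemma \ref{ext} we need only consider $s>0$. Let $w$ be given by Proposition \ref{galerkin} with $\Sigma=\{0,\frac12\}$, $g=0$ and $w(0)=W^{-1}b|_{s=0}$, where the trace is taken from $s<0$. We claim that for $s>0$
\begin{equation}\label{repr}
b=Ww,\qquad a=(N-Z)^{-1}\Lambda_vb,
\end{equation}
with the inverse taken on $L^2_{1/2}$.

Take regular solutions $u_k$ with $u_k(0)\to u_0$. Apply \eqref{flux} to $u_k-u$ and let $s\uparrow0$. This gives $w_k(0)\to w(0)$ in $L^2_{-1/2}$. By Lemma \ref{monolem}, $w_k\to w$ in $L^\infty((0,\infty);L^2_{-1/2})$, which proves the first identity. By \eqref{eqa}, the two sides of the second differ by a function of the form $e^{-iZy}r(s,n)$, and this vanishes by \eqref{noflux}.

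The operator $(N-Z)^{-1}$ gains one derivative in $y$ on $L^2_{1/2}$. So \eqref{w1} follows from \eqref{repr}, \eqref{gal1}, \eqref{gal2} and Lemma \ref{ext}.

Finally, $w-w'$ solves \eqref{model} with zero datum and $g=(Q_{v'}-Q_v)w'$. The operator $Q_{v'}-Q_v$ commutes with $\partial_y$, and its norm from $H^1_\sigma$ to $H^{-1}_\sigma$ is $O(|v-v'|)$. By \eqref{gal1} for $w-w'$ and \eqref{gal2} for $w'$,
\[
\no{w-w'}_{L^2H^1_{1/2}}\lesssim\no{v-v'}_{L^\infty}\NN_2 .
\]
Since $\Lambda_v-\Lambda_{v'}=O(|v-v'|)$, \eqref{repr} gives \eqref{w2}.
\end{proof}

\subsection{Proof of Theorem \ref{teo3}}
The weighted bound in \eqref{strich} is part of \eqref{w1}. For the $L^4$ bound we may again assume $u_0\in C_c^\infty(\R^3\setminus\{0\})$. We use
\[
(i\partial_t+\D)(i\partial_t-\D)=-\Box,\qquad\Box=\partial_t^2-\Delta ,
\]
and the following observation. By \eqref{chain}, $P_-(\partial_t-\alpha\cdot\nabla_x)=-P_-\,\alpha\cdot\nabla'$ contains no derivative in $s$. So if $F=P_-F$ and $\Phi=\kappa\rho^2F$, an integration by parts on each cone gives
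\begin{equation}\label{tang}
\no{\rho\,(i\partial_t+\D)F}_{L^2(t>0)}\lesssim\no\Phi_*+\no{\partial_y\Phi}_*+\no{\nabla_n\Phi}_* .
\end{equation}
There is no contribution from $\mathcal L$, since $F\in L^2$ when the right hand side is finite.

\emph{The nucleus at rest.} Let $u^\circ$ be the solution for $q\equiv0$, and let $\psi=r^{iZ}u^\circ$. Then
\[
(i\partial_t-\D)\psi=r^{-1}(2ZP_-+S\beta)\psi .
\]
Apply $i\partial_t+\D$. The first term on the right is handled by \eqref{tang}. The second gives $S\beta(i\partial_t-\D)(\psi/r)=O(|\psi|/r^2)$. So \eqref{w1} yields $\no{r\Box\psi}_{L^2}\lesssim\NN_1$. By the dual Hardy inequality,
\[
\no{\partial_{t,x}\psi(0)}_{\dot H^{-1/2}}\lesssim\no{r^{1/2}\partial_{t,x}\psi(0)}_{L^2}\lesssim\NN_1 .
\]
Lemma \ref{freestr} now gives $\no{u^\circ}_{L^4}\lesssim\NN_1$.

\emph{A general trajectory.} We have $u=u^\circ$ for $s<0$. With $w$ as in \eqref{repr}, define
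\[
\tilde a=N^{-1}\Lambda w,\qquad\tilde u=\mathbf 1_{s>0}\,\rho^{-1}(\tilde a+w),
\]
where $N^{-1}$ is taken on $L^2_{1/2}$. Then
\[
b=Ww,\qquad(N-Z)a=W(N\tilde a+\kappa^{-1}\mu_vw).
\]
The $L^4(\mathrm dt\dd x)$ norm of $u$ is equivalent to the $L^4(\mathrm ds\dd y\dd n)$ norm of $e^{-y/4}\Psi$. On the line $\Re\partial_y=\frac14$, the multipliers $W^{\pm1}$, $(N/(N-Z))^{\pm1}$, $N^{-1}$ and $(N-Z)^{-1}$ satisfy Mikhlin's condition. Hence
\begin{equation}\label{L4eq}
\no u_{L^4(s>0)}\approx\no{\tilde u}_{L^4}.
\end{equation}

Apply $N^{-1}$ to \eqref{model}, use \eqref{QQ0}, and compare with \eqref{eqa} and \eqref{eqb} for $Z=S=0$. For $s>0$ we find $(i\partial_t-\D)\tilde u=F$, where
\[
\kappa\rho^2F=(S^2-Z^2)\frac{1-|v|^2}\kappa N^{-1}w .
\]
This holds across $\mathcal L$, because $\tilde u/\rho\in L^2$. The jump of $\tilde u$ at $s=0$ adds a surface term which depends only on $w(0)$, and so not on the trajectory.

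Let $\tilde u^\circ$ and $F^\circ$ be the same objects for the nucleus at rest, and extend $F$ and $F^\circ$ by zero to $s<0$. The surface terms cancel, so on all of $\R^4$
\[
\Box(\tilde u-\tilde u^\circ)=-(i\partial_t+\D)F+(i\partial_t+\D)F^\circ .
\]
Estimate \eqref{tang} applies to each term in its own coordinates, as it involves no derivative in $s$. Its right hand side is $O(\NN_1)$ by \eqref{gal1}. Since $\tilde u-\tilde u^\circ$ vanishes for $t<0$, Lemma \ref{freestr} gives $\no{\tilde u-\tilde u^\circ}_{L^4}\lesssim\NN_1$. We conclude by using \eqref{L4eq} for both trajectories.\qed

\subsection{The Maxwell field at the nucleus}
Let $J=\mathbf 1_{t>0}(|u|^2,\an{\alpha u,u})$, and let $(A_0,A)$ be the retarded solution of $\Box(A_0,A)=J$. By \eqref{cons}, the solution of the Maxwell equations in \eqref{system} is
\begin{equation}\label{EB}
E=E^{\rm f}-\nabla A_0-\partial_tA,\qquad B=B^{\rm f}+\nabla\times A .
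\end{equation}
Here $(E^{\rm f},B^{\rm f})$ solves the free wave equation, with initial value $(E_0,B_0)$ and initial time derivative $(\nabla\times B_0,-\nabla\times E_0)$.

Let $\zeta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $(E_\delta,B_\delta)$ be given by \eqref{EB} with $\zeta(\rho/\delta)J$ in place of $J$.

\begin{proposition}\label{force}
Let the data be smooth, with $u_0\in L^2$ and $\E<\infty$. Then $(E_\delta,B_\delta)$ is continuous near $\mathcal L\cap\{t>0\}$. As $\delta\to0$, $(E_\delta,B_\delta)(t,q(t))$ converges in $L^1(0,\infty)$ to a limit $\mathcal F[v]$ which does not depend on $\zeta$. Moreover
\begin{equation}\label{forcebd}
\no{\mathcal F[v]}_{L^1}\lesssim\E,\qquad\no{\mathcal F[v]-\mathcal F[v']}_{L^1}\lesssim\E\no{v-v'}_{L^\infty},
\end{equation}
and $\mathcal F[v]$ on $[0,T]$ depends only on $v$ on $[0,T]$.
\end{proposition}

\begin{proof}
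Split $J=J_1+J_2$, with $J_2=\zeta(4t/r)J$. Then $J_1$ is supported in $\{0\le t\le r/2\}$, and $J_2$ vanishes for $t<r/4$. Note that $|q(t)-q'(t)|\le t\no{v-v'}_{L^\infty}$, and that our class of trajectories is convex.

\emph{The free part.} By Kirchhoff's formula, for $j=0,1$,
\[
t^j|\nabla^j(E^{\rm f},B^{\rm f})(t,q(t))|\lesssim\sum_{k\le2}\int_{\Sp}t^k|\nabla^k(E_0,B_0)(q(t)+tn)|\dd n .
\]
The change of variables $x=q(t)+tn$ has $\mathrm dx\approx t^2\dd t\dd n$ and $|x|\approx t$. So the integral in $t$ is $O(\E)$. The case $j=0$ gives the first bound in \eqref{forcebd} for this part. The case $j=1$, used along the trajectories between $q$ and $q'$, gives the second.

\emph{The field of $J_1$.} This current does not depend on the trajectory, and its field is smooth in $\{t>r\}$. By Lemma \ref{ext}, which extends to our data by density, $\partial_{t,x}J_1$ and $\nabla_x\partial_{t,x}J_1$ are measures away from the origin, and
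\[
\int r^{-1}|\partial_{t,x}J_1|+\int|\nabla_x\partial_{t,x}J_1|\lesssim\NN_2^2 .
\]
Their parts on $\{t=0\}$ contribute at most $C\int(|u_0|^2/r+|u_0||\nabla u_0|)\dd x$ to this sum. Now consider a unit source at a point $(t',x')$ with $0\le t'\le|x'|/2$. On $\mathcal L$, its retarded potential is a mass of size $O(1/|x'|)$ at a time $t\approx|x'|$. Both bounds in \eqref{forcebd} follow as for the free part.

\emph{The field of $J_2$.} Let $\J=\kappa\rho^2J_2$, viewed as a function of $(s,y,n)$. It equals $\kappa(|\Psi|^2,\an{\alpha\Psi,\Psi})$ times a cutoff. The cutoff does not depend on the trajectory and has bounded derivatives in $y$. By Proposition \ref{weighted},
\begin{equation}\label{Jbd}
\sum_{j\le2}\no{e^{-y}\partial_y^j\J}_{L^1}\lesssim\NN_2^2,\qquad\sum_{j\le1}\no{e^{-y}\partial_y^j(\J-\J')}_{L^1}\lesssim\NN_2^2\no{v-v'}_{L^\infty}.
\end{equation}

We first replace $\J$ by $\zeta(\rho/\delta)\J$, without changing notation. The retarded kernel is $(2\pi)^{-1}\mathbf 1_{t>0}\,\delta_0(t^2-|x|^2)$. Put $\tau=t-s$ and $\xi=x-q(s)$. The expression $(\tau-\rho)^2-|\xi-\rho n|^2$ is affine in $\rho$. Integrating in $\rho$, we find that the potential of this current is
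\[
\frac1{4\pi}\int_{\tau>|\xi|}\int_{\Sp}\frac{\J(s,y_*,n)}{\tau-\xi\cdot n}\dd n\dd s,\qquad e^{y_*}=\frac{\tau^2-|\xi|^2}{2(\tau-\xi\cdot n)} .
\]
If $|x-q(t)|\ll\delta$, only values of $s$ with $\delta\lesssim\tau\lesssim t$ and $|\xi|\le\tau/2$ contribute. By \eqref{Jbd}, $\J$ is locally in $L^1_{s,n}C^1_y$. So the potential is $C^1$ near $\mathcal L$, and we may differentiate under the integral. At $x=q(t)$, each component of the field has the form
\begin{equation}\label{jef}
\mathcal I[v,\J](t)=\sum_{j\le1}\int_{-\infty}^t\int_{\Sp}\frac{c_j(\bar v,n)}{(t-s)^2}\,(\partial_y^j\J)(s,y_*,n)\dd n\dd s .
\end{equation}
Here $\bar v=(q(t)-q(s))/(t-s)$, the $c_j$ are smooth, and $y_*-\log(t-s)$ is a smooth function of $(\bar v,n)$.

For fixed $(s,n)$ we have $e^{y_*}\approx t-s$ and $\partial_te^{y_*}=\frac12+O(\varepsilon_0)$ along $\mathcal L$. Hence $(t-s)^{-2}\dd t\approx e^{-y_*}\dd y_*$, and
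\begin{equation}\label{Ibd}
\no{\mathcal I[v,\J]}_{L^1}\lesssim\sum_{j\le1}\no{e^{-y}\partial_y^j\J}_{L^1}.
\end{equation}
Next differentiate \eqref{jef} along the segment from $v$ to $v'$, keeping $\J$ fixed. The derivatives of $\bar v$ and $y_*$ are $O(\no{v-v'}_{L^\infty})$. The same change of variables, along each intermediate trajectory, gives
\[
\no{\mathcal I[v,\J]-\mathcal I[v',\J]}_{L^1}\lesssim\no{v-v'}_{L^\infty}\sum_{j\le2}\no{e^{-y}\partial_y^j\J}_{L^1}.
\]
Together with \eqref{Jbd} and \eqref{Ibd}, this gives both bounds in \eqref{forcebd}, uniformly in $\delta$.

Finally, by dominated convergence, the truncated currents converge in the norms used above for $J_1$ and $J_2$. This gives the existence of the limit and its independence of $\zeta$. The last assertion follows from \eqref{jef} and uniqueness for the Dirac equation.
\end{proof}

\subsection{Proof of Theorem \ref{teo1}}
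Consider the complete metric space of continuous $v:[0,\infty)\to\R^3$ with $v(0)=0$ and $\no v_{L^\infty}\le\varepsilon_0$. Write $\mathcal F[v]=(E,B)$ and define
\[
p(t)=\frac{4\pi Z}M\int_0^t(E+v\times B)\dd t',\qquad\mathcal P(v)=\frac p{\sqrt{1+|p|^2}} .
\]
By \eqref{forcebd},
\[
\no{\mathcal P(v)}_{L^\infty}\le\frac{C\E}M,\qquad\no{\mathcal P(v)-\mathcal P(v')}_{L^\infty}\le\frac{C\E}M\no{v-v'}_{L^\infty}.
\]
If $C\E/M\le\varepsilon_0/2$, then $\mathcal P$ is a contraction. Its fixed point gives a global solution of \eqref{system}, with $\no{\ddot q}_{L^1}\le\no{\dot p}_{L^1}\lesssim\E/M$. In particular $\dot q$ has a limit at infinity. The bounds on $u$ follow from Theorem \ref{teo3}, and \eqref{scat} from Theorem \ref{teo2}.

For uniqueness, take another solution and an interval $[0,T]$ on which its speed is at most $\varepsilon_0$. By the last assertion of Proposition \ref{force}, $\mathcal P$ is also a contraction on $[0,T]$. So the two solutions agree there, and the speed is in fact at most $\varepsilon_0/2$. By continuity they agree for all times.

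For fixed $v$, the field $\mathcal F[v]$ is the sum of a linear function of $(E_0,B_0)$ and a quadratic function of $u_0$. The proof of \eqref{forcebd} shows that both are bounded, uniformly in $v$, for the norms appearing in $\E$. Hence the fixed point is a Lipschitz function of the data.\qed

\begin{remark}\label{HF}
The same proof applies to the Newtonian law $M\ddot q=Z\int\frac{q-x}{|q-x|^3}|u|^2\dd x$. Indeed $x-q(t)=\rho(n-\bar v)$, where $\bar v$ is the mean of $v$ on $[s,s+\rho]$. Thus
\[
M\dot q(T)=-Z\int_{0<s+e^y<T}\frac{n-\bar v}{|n-\bar v|^3}\,\kappa|\Psi|^2e^{-y}\dd s\dd y\dd n .
\]
By Proposition \ref{weighted}, the right hand side is $O(\NN_1^2)$, and it is Lipschitz in $v\in L^\infty$ with constant $O(\NN_2^2)$, uniformly in $T$.
\end{remark}

\appendix
\section{Inequalities for the free operators}\label{app}

\begin{lemma}\label{sphere}
For $|v|<1$ and $\varphi\in H^1(\Sp;\C^4)$,
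\[
\int_{\Sp}\kappa|\Lambda\varphi|^2\dd n\ge(1-|v|^2)\int_{\Sp}\kappa^{-1}|\varphi|^2\dd n .
\]
\end{lemma}

\begin{proof}
The operator $\Lambda$ is the sum of two copies of the intrinsic Dirac operator of $\Sp$. By conformal covariance \cite{hitchin}, the corresponding operator for the metric $\phi^2\dd n^2$ is $\phi^{-3/2}\Lambda\phi^{1/2}$, acting on $L^2(\phi^2\dd n)$.

Take $\phi=\sqrt{1-|v|^2}/\kappa$. This metric is the pullback of the round one by the aberration map of the boost with velocity $v$. So the square of its Dirac operator is again at least $1$. Applied to $\phi^{-1/2}\varphi$, this reads $\int\phi^{-1}|\Lambda\varphi|^2\ge\int\phi|\varphi|^2$.
\end{proof}

In the next two lemmas $q$ satisfies \eqref{ass-q}. The first is the standard use of Huygens' principle, as in \cite{smisog}.

\begin{lemma}\label{free}
We have $\no{e^{\pm it\D}f}_{L^2(\T_R)}\lesssim R^{1/2}\no f_{L^2}$. If $F$ is supported in $\T_R$, the retarded and advanced solutions of $(i\partial_t-\D)\chi=F$ satisfy
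\[
\no\chi_{L^\infty L^2}+\sup_{R'>0}R'^{-1/2}\no\chi_{L^2(\T_{R'})}\lesssim R^{1/2}\no F_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $A_kf$ be the restriction of $e^{\pm it\D}f$ to $\T_R\cap\{kR\le t<(k+1)R\}$. Then $\no{A_k}\le R^{1/2}$. Two points of $\T_R$ whose times differ by more than $2R/(1-v_*)$ are timelike separated. So the strong Huygens principle gives $A_kA_l^*=0$ for $|k-l|\ge C$. This proves the first estimate, and by duality the bound in $L^\infty L^2$.

For $R'\ge R$, cut time into intervals of length $R'$. On the part of $\T_{R'}$ over one interval, $\chi$ depends only on $F$ in a bounded number of neighbouring intervals. Apply the $L^\infty L^2$ bound to this part of $F$ and sum the squares. The case $R'<R$ follows by duality, which exchanges retarded and advanced solutions.
\end{proof}

\begin{lemma}\label{freestr}
If $\Box\psi=H$ for $t>0$, then
\[
\no\psi_{L^4(t>0)}\lesssim\no{\partial_{t,x}\psi(0)}_{\dot H^{-1/2}}+\no{|x-q(t)|H}_{L^2(t>0)} .
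\]
\end{lemma}

\begin{proof}
By splitting into the positive and negative spectral subspaces of $\D$, we see that the first estimate of Lemma \ref{free} holds for $e^{\pm it|\nabla|}$. Let $f_\lambda$ have frequency of size $\lambda$. For $R\lambda\le1$, Bernstein's inequality with the weight $\an{\lambda(x-q(t))}^{-2}$ improves the factor $R^{1/2}$ to $R^{3/2}\lambda$. Thus
\[
R^{-1}\no{e^{\pm it|\nabla|}f_\lambda}_{L^2(\T_R)}\lesssim\min\big(R\lambda,(R\lambda)^{-1}\big)^{1/2}\lambda^{1/2}\no{f_\lambda}_{L^2}.
\]
Schur's test over dyadic $R$ and $\lambda$ gives $\no{|x-q(t)|^{-1}e^{\pm it|\nabla|}f}_{L^2}\lesssim\no f_{\dot H^{1/2}}$.

The Strichartz inequality $\no{e^{\pm it|\nabla|}f}_{L^4}\lesssim\no f_{\dot H^{1/2}}$ of \cite{strichartz} bounds the contribution of the data. Composed with the dual of the previous estimate, it bounds the untruncated Duhamel integral. Since $2<4$, the Christ--Kiselev lemma \cite{chrkis} gives the same bound for the retarded integral.
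\end{proof}

\end{document}
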